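\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\fS}{\mathfrak S}
\newcommand{\fs}{\mathfrak s}\newcommand{\bs}{\mathbf s}
\newcommand{\hX}{\widehat X}\newcommand{\ve}{\varepsilon}
\newcommand{\js}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\var}{var}\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Random toral eigenfunctions]{Critical points and nodal volume of random toral eigenfunctions: variance asymptotics and limit laws}
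\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of critical points and the nodal volume of a Gaussian random eigenfunction, with eigenvalue $4\pi^2n$, on the torus $\R^m/\Z^m$. For every $m\ge4$ we determine the asymptotic variance and the limit laws of both as $n\to\infty$. For the nodal volume this solves a problem going back to Rudnick and Wigman, previously solved for $m=2,3$. If $m\ge5$, the fluctuations are Gaussian and the variance is governed by singular series. If $m=4$, a Gaussian term competes with a chi-square term, and the variance of the number of critical points also involves a Hecke eigenvalue. The case $m=4$ rests on an asymptotic formula for the additive energy of the set of representations of $n$ as a sum of four squares.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup}
Fix $m\ge4$, and put $\T^m=\R^m/\Z^m$ and $e(t)=e^{2\pi it}$. For $n\ge 1$ let
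\[
\lambda=\sqrt n,\qquad \Lambda_n=\{\mu\in\Z^m:\ |\mu|^2=n\},\qquad \cN=\#\Lambda_n .
\]
The \emph{arithmetic random wave} is the random Fourier series
\[
u_n(x)=\cN^{-1/2}\sum_{\mu\in\Lambda_n}z_\mu\, e(\mu\cdot x),
\]
where the $z_\mu$ are standard complex Gaussians, independent except that $z_{-\mu}=\bar z_\mu$. Let $X_n$ be either the number of critical points of $u_n$ or the volume of the hypersurface $\{u_n=0\}$. Its mean has order $n^{m/2}$ in the first case and $n^{1/2}$ in the second. We study
\[
\hX_n=\frac{X_n}{\E X_n}-1 .
\]
If $m=4$ and $8\mid n$, then $\Lambda_n=2\Lambda_{n/4}$, so $\hX_n$ and $\hX_{n/4}$ have the same law. \emph{We therefore assume that $8\nmid n$ when $m=4$.}

Nicolaescu \cite{N1} found the asymptotic variance of the number of critical points when the frequencies are spread out by a smooth weight. In that model the covariance is negligible away from the diagonal. When the frequencies lie on one sphere, the covariance
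\[
r(x)=\cN^{-1}\sum_{\mu\in\Lambda_n}e(\mu\cdot x)
\]
has peaks at rational points all over the torus, and these peaks contribute to the variance.

\subsection{The main results}
Let $\xi\in(\Q/\Z)^m$ have denominator $\den\xi=q$. Define $\rho_n(\xi)\in[-1,1]$ as the limit, as $j\to\infty$, of the average of $e(s\cdot\xi)$ over the solutions of $|s|^2\equiv n\pmod{q^j}$. Set
\[
\fS_k(n)=\sum_{\xi\in(\Q/\Z)^m}\rho_n(\xi)^k,\qquad V_n=\sum_{k=4,6,8,\dots}v_k\,\fS_k(n).
\]
The constants $v_k\ge0$ are the integrals (\ref{vk}). They involve no arithmetic, and depend only on $m$ and on which of the two variables $X_n$ is meant. We will see that $v_4>0$ and that all these series converge.

\begin{theorem}\label{th1}
Let $m\ge5$. As $n\to\infty$,
\[
\var\hX_n\sim V_n\,n^{-m/2},
\]
and $\hX_n/(\var\hX_n)^{1/2}$ converges in law to a standard Gaussian. The sequence $V_n$ stays between two positive constants and has no limit.
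\end{theorem}

In dimension four we need more notation. Put
\[
\sum_{n\ge1}\alpha(n)q^n=q\prod_{j\ge1}(1-q^{2j})^{12},\qquad t_n=\frac{8\sqrt5\,\alpha(n)}{n^2\sqrt{\cN}} .
\]
The series is the newform of weight $6$ and level $4$. Let
\begin{equation}\label{kappa}
(\kappa_2,\kappa_4)=\begin{cases}(-\frac16,\ \frac{61}{2500})&\text{for the critical points},\\[2pt] (-\frac1{72},\ 0)&\text{for the nodal volume}.\end{cases}
\end{equation}
With $g_0,\dots,g_{34}$ independent standard Gaussians, define
\[
\Xi_n=\frac{\sqrt{V_n}}{n}\,g_0+\frac2{\cN}\Bigl(\kappa_2\sum_{j=1}^9(g_j^2-1)+\kappa_4\sum_{j=10}^{34}(g_j^2-1)+2\kappa_4t_n\,g_{34}\Bigr).
\]

\begin{theorem}\label{th2}
Let $m=4$. As $n\to\infty$,
\[
\var\hX_n\sim\var\Xi_n=\frac{V_n}{n^2}+\frac{72\kappa_2^2+(200+16t_n^2)\kappa_4^2}{\cN^2},
\]
and the L\'evy distance between the laws of $\hX_n/(\var\hX_n)^{1/2}$ and $\Xi_n/(\var\Xi_n)^{1/2}$ tends to zero.
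\end{theorem}

\begin{corollary}
On $\T^4$, the nodal volume obeys the central limit theorem along a sequence $n\to\infty$ if and only if $\sum_{p\mid n}1/p\to\infty$.
\end{corollary}

\begin{proof}
Jacobi's formula gives $\cN/n\asymp\prod_{p\mid n}(1+1/p)$, and (\ref{S4}) gives $1\ll V_n\ll(\cN/n)^C$. So the chi-square term of $\Xi_n$, whose third cumulant is nonzero, is negligible exactly when $\cN/n\to\infty$.
\end{proof}

The main ingredient of Theorem \ref{th2} is arithmetic.

\begin{theorem}\label{th3}
Let $m=4$. The number of solutions of $\mu_1+\mu_2+\mu_3+\mu_4=0$ in $\Lambda_n$ is
\[
3\cN^2+\frac2{\pi^4}\,\fS_4(n)\frac{\cN^4}{n^2}+O\Bigl(\frac{n^2(\log\log n)^C}{\log n}\Bigr).
\]
\end{theorem}

\subsection{Outline of the proof}
We expand $\hX_n$ in Wiener chaos. The term of order $k$ is a sum over the $k$-tuples in $\Lambda_n$ with sum zero.

\smallskip\noindent\textbf{Step 1. The peaks of the covariance.} Near a rational point $\xi$, the function $r$ is close to $\rho_n(\xi)$ times a Bessel kernel. These peaks account for all of $\int r^k$ when $k\ge4$ is even, unless $k=m=4$.

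\smallskip\noindent\textbf{Step 2. The case $k=m=4$.} Siegel's mass formula turns the count of quadruples into a sum of Jacobi symbols, taken over the solutions of $a+b+c=2n$ and the divisors $d_1\mid a$, $d_2\mid b$, $d_3\mid c$. By reciprocity we may assume $d_1d_2d_3\le(2n)^{3/2}$. The shift $(a,b)\mapsto(a+d_1d_2,b-d_1d_2)$ preserves the symbols modulo $d_1$ and $d_2$, and it yields cancellation in the third symbol. This shift is too long only when all the $d_i$ are close to $\sqrt n$. There we shorten it by removing a prime factor from $d_1$.

\smallskip\noindent\textbf{Step 3. The tail of the expansion.} This is controlled by Step 1 and a Kac--Rice estimate near the diagonal.

\smallskip\noindent\textbf{Step 4. The limit law.} The tuples made of one or two antipodal pairs give the bracket in $\Xi_n$, and are negligible when $m\ge5$. The rest is asymptotically Gaussian.

\subsection{Related results}
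Rudnick and Wigman \cite{RW} proved $\var\hX_n\ll\cN^{-1/2}$ for the nodal volume. For $m=2$, Krishnapur, Kurlberg and Wigman \cite{KKW} found the asymptotic variance, and Marinucci, Peccati, Rossi and Wigman \cite{MPRW} found the limit laws. For $m=3$ this was done by Benatar and Maffucci \cite{BM} and by Cammarota \cite{Ca}. In both dimensions $\var\hX_n\asymp\cN^{-2}$ and the limit is not Gaussian. For $m\ge4$ we know only of upper bounds. The best are due to Cherubini and Laaksonen \cite{CL}, who obtain $n^{-m/2+\ve}$ for $m\ge5$ and a weaker bound for $m=4$.

For critical points, \cite{N1} was followed by central limit theorems and a proof that the limiting variance is positive \cite{N2,Ga,AGLS}. Those limit theorems need decaying correlations and do not apply to $u_n$. Cammarota and Wigman \cite{CW} found the variance for eigenfunctions on $S^2$.

The use of Siegel's formula for the count in Theorem \ref{th3} is due to Bourgain and Demeter \cite{BD2}, who obtained the upper bound $n^{2+\ve}$. Similar sums of Jacobi symbols, without the constraint $a+b+c=2n$, occur in the count of soluble conics \cite{FI}. Our estimates adapt the amplification of Burgess \cite{Bu} and the $q$-analogue of van der Corput's method \cite{HB}. Splitting off a prime factor is a familiar device of multiplicative number theory. The treatment of the tail follows \cite{EL}, and that of the antipodal pairs follows \cite{MPRW}.

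\subsection{Organization of the paper}
Sections \ref{s2} and \ref{s3} carry out Steps 1 and 2, and Section \ref{s4} the other two. Appendix \ref{sA} contains the character sum estimates. Appendix \ref{sB} computes $\kappa_2$ and $\kappa_4$. Constants $C$ and implied constants may depend on $m$, on $\ve$, and on the order $k$ when it is fixed. We write $\tau$ for the divisor function.

\section{The covariance kernel}\label{s2}

Let $\sigma$ be the uniform probability measure on $S^{m-1}$ and $\sigma_n$ the one on $\Lambda_n/\lambda$. Put $J(y)=\int e(\theta\cdot y)\,d\sigma(\theta)$. The function $J$ and its derivatives are $O((1+|y|)^{-(m-1)/2})$.

\subsection{The local densities}
Let $\fs_p=\fs_p(n)$ be the mass of the measure $\delta(|s|^2-n)\,ds$ on $\Z_p^m$, and let $\fs=\prod_p\fs_p$. Classically $\fs_p\asymp1$ and $\fs\gg1$, and $\fs_p(n')\ll1$ for all $n'\in\Z_p$. The function $\rho_n$ is the Fourier transform of the product of the normalized measures, so it factors over the primes. With
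\[
K(q,\ell)=q^{-m}\sum_{a\in(\Z/q)^*}\ \sum_{s\in(\Z/q)^m}e\Bigl(\frac{a(|s|^2-n)+s\cdot\ell}q\Bigr)
\]
we have
\begin{equation}\label{rhoK}
\fs\,\rho_n(\xi)=\sum_{q:\ q\xi\in\Z^m}K(q,q\xi).
\end{equation}
The same identity holds at each prime $p$, with $\fs_p$ in place of $\fs$ and $q$ a power of $p$. The evaluation of Gauss sums and the bounds for Kloosterman and Sali\'e sums give (see \cite{Ma})
\begin{equation}\label{Kb}
K(q,\ell)\ll\min\bigl(q^{-\frac{m-2}2},\ q^{-\frac{m-1}2+\ve}\,\tilde q^{1/2}\bigr),\qquad \tilde q=\gcd(q,2^\infty n).
\end{equation}

\begin{lemma}\label{local}
If $q=p^j$, then $|\rho_n(\xi)|\ll q^{-(m-2)/2}$ for $\den\xi=q$, and $\sum_{q\xi=0}\rho_n(\xi)^2\ll q$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{rhoK}) and (\ref{Kb}). For the second, consider the classes modulo $q$ whose coordinates have least valuation $i$, where $0\le i\le j$. By scaling, their union has measure $O(p^{-i(m-2)})$. Each of them has measure $O(p^iq^{1-m})$: if $i<j$, solve the equation for a coordinate of valuation $i$, and if $i=j$, use the previous bound. Parseval's identity now bounds the sum by $Cq\sum_ip^{i(3-m)}$.
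\end{proof}

Let $k_0=4$ if $m\ge5$, and $k_0=6$ if $m=4$. By the lemma and multiplicativity,
\begin{equation}\label{unif}
\sum_{\den\xi=q}\rho_n(\xi)^{k_0}\ll q^{-2+\ve}.
\end{equation}
Thus $1\le\fS_k(n)\le C$ for all even $k\ge k_0$, uniformly in $k$. If $m=4$, we use the lemma for $p\mid 2n$, and also the second bound in (\ref{Kb}) for $p\nmid2n$. This gives
\begin{equation}\label{S4}
1\le\fS_4(n)\ll\prod_{p\mid n}(1+C/p).
\end{equation}

\subsection{The behavior near the rational points}
We use a formula of Magyar \cite[Lemma 1]{Ma}, valid for $m\ge4$ uniformly in $x$:
\begin{equation}\label{magyar}
\cN r(x)=c\lambda^{m-2}\sum_{q\le\lambda}\sum_{\ell\in\Z^m}K(q,\ell)\,\psi(qx-\ell)\,J\bigl(\lambda(x-\ell/q)\bigr)+O\bigl(\lambda^{\frac{m-1}2+\ve}\bigr).
\end{equation}
Here $c=c(m)>0$, and $\psi$ is a fixed cutoff, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)^m$.

For $x\in\R^m$, let $\xi(x)$ be a point $\xi\in\Q^m$ that minimizes the \emph{height} $(\den\xi)(1+\lambda|x-\xi|)$. Two distinct rational points have heights whose product is at least $\lambda$. So any point of height less than $\sqrt\lambda$ is $\xi(x)$.

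\begin{proposition}\label{point}
There is $\vartheta>(m-3)/4$ such that, with $\xi=\xi(x)$,
\[
r(x)=\rho_n(\xi)\,J\bigl(\lambda(x-\xi)\bigr)+O(\lambda^{-\vartheta}).
\]
Moreover $\cN\gg\lambda^{m-2}$, and $\sigma_n\to\sigma$ weakly.
\end{proposition}

\begin{proof}
Give $v=(q,\ell)\in\Z^{m+1}$ the norm $\|v\|=|q|+\lambda|qx-\ell|$. By (\ref{Kb}), the corresponding term of the sum in (\ref{magyar}) is $O(q^\ve\tilde q^{1/2}\|v\|^{-(m-1)/2})$. At most one $\ell$ occurs for each $q$, and $\sum_{q\le Y}\tilde q^{1/2}\ll Yn^\ve$. So, for $1\le Y\le\lambda$, the terms with $\|v\|\ge Y$ contribute $O(\lambda^\ve Y^{-(m-3)/2})$.

In the terms with $\ell/q=\xi$, remove $\psi$ and the condition $q\le\lambda$. This affects only terms with $\|v\|\gg\lambda$, to which the same estimate applies. By (\ref{rhoK}) the resulting sum is $\fs\rho_n(\xi)J(\lambda(x-\xi))$.

Now take $Y=\lambda^{1/2+\eta}$ with $\eta=1/(16m+16)$. It remains to bound the terms with $\ell/q\ne\xi$ and $\|v\|<Y$. There are none if $\xi$ has height at most $\lambda^{1/2-\eta}$. Otherwise every nonzero $v$ has norm at least $\lambda^{1/2-\eta}$, and by packing there are $O(\lambda^{1/8})$ such terms. Each has $\|v\|\ge\sqrt\lambda$ and $\tilde q\le\|v\|$, so it is $O(\lambda^{-(m-2)/4+\ve})$.

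We have shown that $\cN r(x)=c\lambda^{m-2}\bigl(\fs\rho_n(\xi)J(\lambda(x-\xi))+O(\lambda^{-\vartheta})\bigr)$. Divide by the case $x=0$. The last assertion follows from $r(y/\lambda)\to J(y)$.
\end{proof}

\subsection{The behavior away from the rational points}
Let $\T_\lambda=\R^m/\lambda\Z^m$ and $\tilde r(y)=r(y/\lambda)$.

\begin{proposition}\label{moments}
Let $k\ge k_0$ be even, and let $P(f)$ be a product of $k$ partial derivatives of $f$. Then $\int_{\T_\lambda}|P(\tilde r)|\ll_P1$, and
\[
\int_{\T_\lambda}P(\tilde r)=\fS_k(n)\int_{\R^m}P(J)+o(1).
\]
\end{proposition}

\begin{proof}
Let $U_R\subset\T_\lambda$ be the union of the balls of radius $R$ around the points $\lambda\xi$ with $\den\xi\le R$. We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\T_\lambda\setminus U_R}\tilde r^{\,k_0}=0 .
\end{equation}
Where the main term of Proposition \ref{point} exceeds $\lambda^{-\vartheta}$ in absolute value, it dominates $r$. That part of the integral is handled by (\ref{unif}) and $\int J^{k_0}<\infty$.

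Elsewhere $r\ll\lambda^{-\vartheta}$. The decoupling theorem \cite[Theorem 2.2]{BD1} gives $\|r\|_p\ll\lambda^\ve\|r\|_2=\lambda^\ve\cN^{-1/2}$ for $p=2(m+1)/(m-1)$. So the rest of the integral is
\[
\ll\lambda^{m-\vartheta(k_0-p)+\ve}\cN^{-p/2}\ll\lambda^{\frac2{m-1}-\vartheta(k_0-p)+\ve}.
\]
Since $\frac{m-3}4(k_0-p)\ge\frac2{m-1}$, this tends to zero, and (\ref{tight}) follows.

The spectrum of $\tilde r$ lies in the unit ball, so each derivative of $\tilde r$ is the convolution of $\tilde r$ with a fixed Schwartz function. Hence the derivatives are bounded and also satisfy (\ref{tight}). For the same reason the locally uniform relation $\tilde r(\lambda\xi+y)=\rho_n(\xi)J(y)+o(1)$ may be differentiated. Integrate it over $U_R$, and let $R\to\infty$ using (\ref{unif}).
\end{proof}

\section{The quadruples in dimension four}\label{s3}

In this section and in Appendix \ref{sA} we take $m=4$ and $N=2n$ large, and we set
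\[
\cL=\log N,\quad\delta=\frac1{\log\cL},\quad G=e^{(\log\cL)^3},\quad L=\lceil e^{(\log\cL)^4}\rceil,\quad\eta=\frac1{200}.
\]
Thus $G^\delta$ exceeds every fixed power of $\cL$, the number $L$ exceeds every fixed power of $G$, and $L=N^{o(1)}$. Separating the primes at $\cL$ shows that
\begin{equation}\label{primes}
\prod_{p\mid N}(1+Cp^{3\delta-1})\ll(\log\cL)^{C'}.
\end{equation}

\subsection{Reduction to a divisor sum}
Suppose that $\mu_1+\dots+\mu_4=0$ in $\Lambda_n$. The vectors $\mu_1+\mu_2$, $\mu_1+\mu_3$, $\mu_2+\mu_3$ are pairwise orthogonal. Their squared lengths are even integers $2a,2b,2c$ with
\[
a+b+c=N .
\]
The quadruple is \emph{degenerate} if $abc=0$, that is, if it consists of two antipodal pairs. There are $3\cN^2-3\cN$ degenerate quadruples.

A \emph{triple} will mean a solution of $a+b+c=N$ in positive integers. We identify it with $(a,b)$. It determines the Gram matrix $T$ of $\mu_1,\mu_2,\mu_3$, whose diagonal entries are $n$ and whose other entries are $a-n$, $b-n$, $c-n$. We have $\det T=2abc$, and $T\cong\diag(2a,2b,2c)$ over $\Z[\frac12]$. Conversely, three integer vectors with Gram matrix $T$ extend to exactly one quadruple. Let $\mathcal R(a,b)$ be the number of such quadruples, and let $\triangle=\{x,y>0,\ x+y<1\}$. Theorem \ref{th3} is the case $W=1$ of the next result.

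\begin{theorem}\label{th4}
For every polynomial $W$,
\[
\sum_{\rm triples}\mathcal R(a,b)\,W\Bigl(\frac aN,\frac bN\Bigr)=\frac4{\pi^4}\fS_4(n)\frac{\cN^4}{n^2}\int_\triangle W+O_W\Bigl(\frac{N^2(\log\cL)^C}{\cL}\Bigr).
\]
\end{theorem}

Push Haar measure on $(\Z_p^4)^3$ forward by the Gram map, and let $\beta_p(T)$ be its density with respect to $\prod_{i\le j}dT_{ij}$. The analogous real density equals $2\pi^4$ on the positive definite matrices. The genus of $\Z^4$ has one class. So Siegel's theorem \cite{Si}, which carries a factor $\frac12$ in codimension one, reads
\[
\mathcal R(a,b)=\tfrac12\cdot2\pi^4\prod_p\beta_p(T)=36\prod_p\gamma_p,\qquad\gamma_p=(1-p^{-2})^{-2}\beta_p(T).
\]
We need three facts about these densities.
\begin{enumerate}
\item Let $p$ be odd and $T\cong\diag(\epsilon_1p^{e_1},\epsilon_2p^{e_2},\epsilon_3p^{e_3})$, with units $\epsilon_i$ and $e_1\le e_2\le e_3$. Kitaoka's formula \cite{Ki} (see also \cite[\S6]{GK}) gives
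\begin{equation}\label{kit}
\gamma_p\le C(1+e_3)^Cp^{(e_1+e_2)/2},\qquad\text{and}\quad\gamma_p=\sum_{j=0}^{e_3}\js{-\epsilon_1\epsilon_2}p^j\quad\text{if }e_2=0 .
\end{equation}
\item $\gamma_2\le C$. Indeed $\Q_2^4$ is anisotropic, so the Gram map on $(\Q_2^4)^3$ is proper. Its density is finite and $\mathrm{GL}_3(\Q_2)$-invariant on the nonsingular matrices, which form finitely many orbits.
\item $\gamma_p$ depends only on the class of $T$ over $\Z_p$. So it is unchanged by perturbations of $T$ divisible by $4p\det T$ in $\Z_p$.
\end{enumerate}

Below, $d=(d_1,d_2,d_3)$ always consists of odd, pairwise coprime positive integers, and $D=d_1d_2d_3$. For $(a,b)\in\Z^2$ and $c=N-a-b$ put
\[
\chi_d(a,b)=\mathbf 1_{d_1\mid a,\ d_2\mid b,\ d_3\mid c}\ \js{-bc}{d_1}\js{-ca}{d_2}\js{-ab}{d_3}.
\]
Call a prime \emph{shared} if it equals $2$ or divides at least two of $a,b,c$. Let $s^*$ be the largest divisor of $abc$ composed of shared primes. By (\ref{kit}), the product of the $\gamma_p$ over the other primes is $\sum_d\chi_d$. Fix a smooth $\Phi:(0,\infty)\to[0,1]$ that vanishes on $[2,\infty)$ and satisfies $\Phi(x)+\Phi(1/x)=1$.

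\begin{lemma}\label{switch}
For every triple,
\[
\mathcal R(a,b)=72\prod_{p\ \rm shared}\gamma_p\ \sum_d\chi_d(a,b)\,\Phi\Bigl(\frac{s^*D^2}{abc}\Bigr).
\]
Only terms with $D\le N^{3/2}$ occur.
\end{lemma}

\begin{proof}
We may assume that the product is nonzero. Then $T\oplus\langle\det T\rangle$ is equivalent to the sum of four squares over $\R$ and over $\Q_p$ for all shared $p$. At an unshared prime $p$ with $p^e\,\|\,a$, its Hasse invariant is $(\frac{-bc}p)^e$, and similarly for $b$ and $c$. Let $d^*$ consist of the unshared parts of $a,b,c$. Hilbert reciprocity gives $\chi_{d^*}=1$. So the involution $d\mapsto d^*/d$ preserves $\chi_d$, while it inverts $s^*D^2/(abc)$.
\end{proof}

\subsection{The shared primes}
A \emph{pattern} is a vector $\bs=(s_1,s_2,s_3)$ of positive integers such that each odd prime factor of $s=s_1s_2s_3$ divides at least two of the $s_i$. Let $S$ be the set of these odd primes. Let $e_1\le e_2\le e_3$ be the valuations of the $s_i$ at a prime $p$. A triple \emph{fits} $\bs$ if $s_1,s_2,s_3$ are the largest divisors of $a,b,c$ composed of primes in $S\cup\{2\}$. The patterns that a triple fits correspond to the subsets of its set of odd shared primes.

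Put $F_\bs=0$ if the triple does not fit $\bs$, and otherwise
\[
F_\bs(a,b;x)=\gamma_2\sum_{U\subset S}(-1)^{|S\setminus U|}\,\Phi(s_Ux)\prod_{p\in U}\gamma_p,
\]
where $s_U$ is the part of $s$ composed of primes in $U\cup\{2\}$. By inclusion--exclusion, Lemma \ref{switch} becomes
\begin{equation}\label{expand}
\mathcal R(a,b)=72\sum_\bs\ \sum_{D\le N^{3/2}}F_\bs\Bigl(a,b;\frac{D^2}{abc}\Bigr)\chi_d(a,b).
\end{equation}
For fixed $x$, the function $F_\bs$ depends only on $(a,b)$ modulo $16s^2$. Both $F_\bs$ and $x\partial_xF_\bs$ are bounded by
\[
B(\bs)=C\tau(s)^C\prod_{p\in S}p^{(e_1+e_2)/2}.
\]
Let $\Delta(\bs)$ be the density of the points with $s_1\mid a$, $s_2\mid b$, $s_3\mid c$. It equals $\prod_pp^{-e_2-e_3}$ if $\prod_pp^{e_1}$ divides $N$, and is zero otherwise. Hence
\begin{equation}\label{euler}
\sum_\bs B(\bs)\Delta(\bs)s^\delta\ll\prod_{p\nmid N}(1+Cp^{3\delta-3/2})\prod_{p\mid N}(1+Cp^{3\delta-1})\ll(\log\cL)^{C'}.
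\end{equation}
Let $M(a,b)$ be $\tau(abc)$ times the sum of $B(\bs)$ over the patterns that the triple fits. Up to a constant, it majorizes the sum of the absolute values of the terms in (\ref{expand}).

\begin{lemma}\label{tails}
For any set $\mathcal A$ of triples, $\sum_{\mathcal A}M\ll N^2\cL^C(|\mathcal A|/N^2)^\delta$.
\end{lemma}

\begin{proof}
Fix $g=\gcd(a,b,c)$, a divisor of $N$, and write $(a,b,c,N)=g(a',b',c',N')$. The numbers $h_1=\gcd(b',c')$, $h_2=\gcd(a',c')$, $h_3=\gcd(a',b')$ are pairwise coprime, and
\[
M\ll g\,\tau(g)^C\tau(a'b'c')^C(h_1h_2h_3)^{1/2}.
\]
Say $h_3$ is the smallest, so that $(h_1h_2h_3)^{3/5}\le(h_1h_2)^{9/10}$. The pair $h_1,h_2$ determines $(a',b')$ modulo $h_1h_2\le N'$. Therefore $\sum(h_1h_2h_3)^{3/5}\ll N'^2$. Also $\sum\tau(a'b'c')^{12C}\ll N'^2\cL^{C'}$. By H\"older's inequality with exponents $\frac65,12,12$, this value of $g$ contributes
\[
\ll g\,\tau(g)^CN'^2\cL^{C'}\min(1,|\mathcal A|/N'^2)^{1/12}\le\tau(g)^Cg^{2\delta-1}N^2\cL^{C'}(|\mathcal A|/N^2)^\delta .
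\]
Sum over $g\mid N$ using (\ref{primes}).
\end{proof}

For all but $O(N^2/G)$ triples, the pairwise greatest common divisors of $a,b,c$ are at most $G$ and their squarefull parts are at most $G^2$. For such triples $s^*\le G^{16}$. By Lemma \ref{tails} \emph{we may restrict (\ref{expand}) to $s\le G^{16}$.}

\subsection{The small divisors}
Consider the terms with $\max d_i\le N^\eta$. Since $abc\ge N-2$, all the values of $\Phi$ equal $1$. So $F_\bs=\gamma_2\prod_{p\in S}(\gamma_p-1)$ on the triples that fit $\bs$. The function $F_\bs\chi_d$ has period $16s^2D$, and it vanishes unless $\gcd(s,D)=1$. Denoting means over $(a,b)$ by $\langle\cdot\rangle$, we find that these terms contribute
\[
72N^2\int_\triangle W\cdot\sum_{s\le G^{16}}\ \sum_{\max d_i\le N^\eta}\langle F_\bs\chi_d\rangle+O(N^{1+7\eta}).
\]
The means factor over the primes. We have $|\langle\chi_{(p^j,1,1)}\rangle|\le p^{-j}$, and for $p\nmid N$
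\[
\langle\chi_{(p,1,1)}\rangle=p^{-2}\sum_{b\bmod p}\js{b(b-N)}p=-p^{-2}.
\]
With (\ref{euler}) this gives $\sum_{\bs,d}|\langle F_\bs\chi_d\rangle|(sD)^\delta\ll(\log\cL)^C$. So the double sum can be completed with an error $O(G^{-\delta})$. The complete sum is $\prod_p\langle\gamma_p\rangle$, and $72\prod_p\langle\gamma_p\rangle=2\pi^4\prod_p\langle\beta_p\rangle$.

\begin{lemma}
$\prod_p\langle\beta_p\rangle=\frac12\,\fs^4\,\fS_4(n)$.
\end{lemma}

\begin{proof}
Push Haar measure on $\{\mu_1+\dots+\mu_4=0\}\subset(\Z_p^4)^4$ forward by the four norms $n_i=|\mu_i|^2$. By orthogonality of characters its density is
\[
\sum_{\xi\in(\Z[1/p]/\Z)^4}\ \prod_{i=1}^4\fs_p(n_i)\rho_{n_i}(\xi).
\]
The bounds of Lemma \ref{local} hold for $p$-adic $n_i$ near $n$, so this is continuous at $(n,n,n,n)$.

By Fubini's theorem the density is also $|2|_p^{-1}\int\beta_p(T)\,dT_{12}\,dT_{13}$, where $T_{ii}=n_i$ and $\sum_{i,j}T_{ij}=n_4$. This too is continuous at $(n,n,n,n)$, because the integrand is locally constant off $\det T=0$ and is uniformly integrable. Indeed, $\beta_2$ is bounded. For odd $p$ we use (\ref{kit}). There $p^{(e_1+e_2)/2}\le|n_1n_2-T_{12}^2|_p^{-1/2}$ stays bounded in $L^{3/2}$, and $e_3\le\operatorname{ord}_p\det T$ has bounded moments of every order.

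So the two expressions agree at $(n,n,n,n)$. Multiply over $p$.
\end{proof}

By Jacobi's formula $\cN=\pi^2n\fs$. The small divisors therefore give exactly the main term of Theorem \ref{th4}.

\subsection{The large divisors}
We now bound the contribution of any set of the remaining $d$. By symmetry we may assume $d_1\le d_2\le d_3$. Then $d_3>N^\eta$ and $d_1d_2\le N$. There are three cases.
\begin{itemize}
\item[\textbf{A.}] $d_1d_2\le N^{1-\eta}$.
\item[\textbf{B.}] $d_1d_2>N^{1-\eta}$, and either $d_1d_2\le N/L$ or $d_1$ has a prime factor in $[L,N^\eta]$.
\item[\textbf{C.}] $d_1d_2>N/L$, and $d_1$ has no prime factor in $[L,N^\eta]$.
\end{itemize}

In cases A and B, cut the $(a,b)$-plane into squares of side $N/G^2$. Lemma \ref{tails} lets us discard the squares containing a point with $\min(a,b,c)\le N/G$. On each remaining square, $W$ and $\log(abc)$ vary by $O(1/G)$. Freezing them costs $O(G^{-1}\sum M)$, which is negligible. Next fix $\bs$ and the class of $(a,b)$ modulo $16s^2$. We are left with $G^{O(1)}$ sums
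\[
\sum_dw(d)\sum_{(a,b)\in\cB}\chi_d(a,b),\qquad|w(d)|\le G^{O(1)},
\]
where $\cB$ is the intersection of a square with a residue class.

In case A, Lemma \ref{A1} bounds each such sum with a power saving. In case B all the $d_i$ lie in $[N^{1/2-2\eta},N^{1/2+\eta}]$. Write $d_1=fd_1'$, where $f=1$ if $d_1d_2\le N/L$, and otherwise $f$ is the least prime factor of $d_1$ in $[L,N^\eta]$. Then $d_1'd_2\le N/L$, and Lemma \ref{A2} gives the bound $N^2G^{O(1)}L^{-1/2}$. Both cases are negligible.

In case C we take absolute values. All the $d_i$ lie in $[\sqrt N/L^2,\sqrt NL]$, so the upper bound sieve gives
\[
\sum_{d\text{ in case C}}\frac1D\ll\frac{(\log L)^4}{\cL}.
\]
Let $v_d$ be a shortest nonzero vector of the lattice $\{(x,y):\ d_1\mid x,\ d_2\mid y,\ d_3\m\mid x+y\}$. By Minkowski's theorem $|v_d|\ll N^{3/4}$. None of its entries $x,y,x+y$ vanishes, since otherwise another would be a nonzero multiple of some $d_id_j>N/L$. So $v_d$ determines $d$ up to $O(N^\ve)$ choices, and $\sum_dN/|v_d|\ll N^{7/4+\ve}$.

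The support of $F_\bs\chi_d$, if nonempty, lies in a coset of a sublattice of this lattice with covolume $D/\Delta(\bs)$. It contains $O(N^2\Delta(\bs)/D+N/|v_d|)$ triples. By (\ref{euler}), case C contributes $O(N^2(\log\cL)^C/\cL)$. This proves Theorems \ref{th4} and \ref{th3}.\qed

\section{The proofs of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{The chaos expansion}
Let $\nu$ be an even measure on $S^{m-1}$, weakly close to $\sigma$. Let $F$ be the stationary Gaussian field with covariance $\int e(\theta\cdot y)\,d\nu(\theta)$. For $\nu=\sigma_n$ this is $u_n(y/\lambda)$. Put $Z=\nabla F$ for the critical points and $Z=F$ for the nodal volume. Let $X(Q)$ be the cardinality, respectively the volume, of $\{Z=0\}$ in a cube $Q$. The Kac--Rice formula \cite[Ch.~6]{AW} gives $\E X(Q)=\cM(\nu)|Q|$, where $\cM$ is a smooth function of the moments of $\nu$ of degree at most $4$.

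\begin{lemma}\label{diag}
For cubes $Q$ of small enough side, $\E X(Q)^2$ is finite. It is continuous in the side and in $\nu$ near $\sigma$.
\end{lemma}

\begin{proof}
For small $y$, the vector $\bigl(Z(0),(Z(y)-Z(0))/|y|\bigr)$ is nondegenerate, uniformly in $y$ and $\nu$. So the density of $(Z(0),Z(y))$ is $O(|y|^{-1})$ for the nodal volume and $O(|y|^{-m})$ for the critical points. In the latter case $Z(0)=Z(y)=0$ forces $|\det DZ|\ll|y|\,\|Z\|_{C^2}^m$ at both points. Conditioning a centered Gaussian field to vanish does not increase the moments of its norms. Hence the two-point Kac--Rice density is $O(|y|^{-1})$ or $O(|y|^{2-m})$; the second bound is the one in \cite{N1}. Now use dominated convergence.
\end{proof}

Let $Y(y)$ be a standard Gaussian vector obtained by normalizing the independent vectors $Z(y)$ and $DZ(y)$. The Kac--Rice formula, with a polynomial in the field as weight, identifies the projection of $X(Q)$ on the $k$-th chaos as
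\[
X(Q)[k]=\cM(\nu)\int_QH_k(Y(y))\,dy .
\]
Here $H_k$ is the Hermite component of degree $k$ of $\cM(\nu)^{-1}\delta(Z)\operatorname{Jac}Z$. It vanishes for odd $k$ and depends continuously on $\nu$. Mehler's formula for $\delta$ shows that $\sum_kt^k\|H_k\|^2$ is bounded, uniformly in $\nu$, for each $t<1$.

In Fourier variables $H_k$ is given by a symmetric polynomial $p_{k,\nu}(\theta_1,\dots,\theta_k)$. We write $p_{k,n}$ for $\nu=\sigma_n$ and $p_k$ for $\nu=\sigma$. Thus, with Wick products,
\begin{equation}\label{chaos}
\hX_n[k]=\cN^{-k/2}\sum_{\mu_1+\dots+\mu_k=0}p_{k,n}\Bigl(\frac{\mu_1}\lambda,\dots,\frac{\mu_k}\lambda\Bigr)\,{:}z_{\mu_1}\cdots z_{\mu_k}{:}\,.
\end{equation}
We have $p_{k,n}\to p_k$, and $p_k$ is $O(m)$-invariant. Define
\begin{equation}\label{vk}
v_k=k!\int_{\R^m}\Bigl(\int|p_k|^2\,e\bigl(y\cdot(\theta_1+\dots+\theta_k)\bigr)\,d\sigma^{\otimes k}\Bigr)dy .
\end{equation}
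The inner integral is a homogeneous polynomial of degree $k$ in the derivatives of $J$. Replacing $\sigma$, $p_k$, $\R^m$ by $\sigma_n$, $p_{k,n}$, $\T_\lambda$ turns (\ref{vk}) into $\lambda^m\var\hX_n[k]$. So Proposition \ref{moments} gives
\begin{equation}\label{vark}
\lambda^m\var\hX_n[k]=v_k\fS_k(n)+o(1)\qquad(k\ge k_0\text{ even}).
\end{equation}
In particular these $v_k$ are nonnegative.

\subsection{The tail of the expansion}
\begin{proposition}\label{tail}
$\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\ \lambda^m\sum_{k>K}\var\hX_n[k]=0$.
\end{proposition}

\begin{proof}
Cut $\T_\lambda$ into equal cubes whose side tends to a small constant. Let $R(y)=\E\,Y(0)Y(y)^{T}$. This matrix is uniformly Lipschitz, and $\int_{\T_\lambda}\|R\|^6\ll1$ by Proposition \ref{moments}. So for each cube $Q$ there are only $O(1)$ cubes $Q'$ such that $\|R\|>\frac12$ somewhere on $Q'-Q$. For these pairs we use the Cauchy--Schwarz inequality. For the other pairs we use
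\[
|\E\,H_k(Y(0))H_k(Y(y))|\le\|H_k\|^2\|R(y)\|^k .
\]
For $K\ge6$ this yields
\[
\lambda^m\sum_{k>K}\var\hX_n[k]\ll\Bigl(\E X(Q)^2-\sum_{k\le K}\E X(Q)[k]^2\Bigr)+\sum_{k>K}2^{-k}\|H_k\|^2 .
\]
By Lemma \ref{diag}, the bracket converges as $n\to\infty$ to the same quantity for $\nu=\sigma$. The latter tends to zero as $K\to\infty$.
\end{proof}

Since $\fS_k\ge1$, it follows from (\ref{vark}) that $\sum_kv_k<\infty$.

\subsection{The second chaos and the degenerate quadruples}
The function $\cM$ is rotation invariant and homogeneous of degree zero. By Schur's lemma there are constants $\kappa_2,\kappa_4$ such that, for small even $h$ with harmonic components $h_l$,
\begin{equation}\label{kdef}
\frac{\cM((1+h)\sigma)}{\cM(\sigma)}=1+\kappa_2\|h_2\|^2+\kappa_4\|h_4\|^2+O(\|h\|^3).
\end{equation}
The norms are those of $L^2(\sigma)$. In Appendix \ref{sB} we show that $\kappa_2\ne0$ for all $m$, and that (\ref{kappa}) holds for $m=4$.

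Let $(\phi_j)$ be a real orthonormal basis of the spherical harmonics of degrees $2$ and $4$. Let $\kappa(j)$ be $\kappa_2$ or $\kappa_4$ according to the degree of $\phi_j$. We take the last element $\phi_*$ to be a positive multiple of $\sum\theta_i^4-\frac3{m+2}$. Since $\Lambda_n$ is invariant under signed permutations, the only $\phi_j$ that can have a nonzero $\sigma_n$-mean is $\phi_*$. Call this mean $\omega_n$.

When a Gaussian density is expanded in its covariance, the $j$-th Taylor term is a Hermite polynomial of degree $2j$. Hence, for a small even signed measure $\nu'$,
\[
\frac{\cM(\nu+\nu')}{\cM(\nu)}=1+\int p_{2,\nu}(\theta,-\theta)\,d\nu'+3\iint p_{4,\nu}(\theta,-\theta,\theta',-\theta')\,d\nu'\,d\nu'+\cdots .
\]
Comparison with (\ref{kdef}) gives
\begin{align}
3p_4(\theta,-\theta,\theta',-\theta')&=\sum_j\kappa(j)\phi_j(\theta)\phi_j(\theta'),\label{p4}\\
p_{2,n}(\theta,-\theta)&=2\kappa_4\,\omega_n\,\phi_*(\theta)+O(\omega_n^2).\label{p2}
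\end{align}

The number $n^2\cN\omega_n$ is the $n$-th coefficient of a cusp form of weight $w=\frac m2+4$ and level $4$. It is therefore $O(n^{w/2-2/7+\ve})$. For even $m$ this follows from \cite{De}. For odd $m$ it is the bound of Iwaniec \cite{Iw}, extended from squarefree $n$ to all $n$ by the Shimura correspondence and \cite{De}. So $\omega_n\ll\lambda^{-15/14+\ve}$ if $m\ge5$, and (\ref{p2}) gives
\begin{equation}\label{second}
\var\hX_n[2]\ll\omega_n^2/\cN=o(\lambda^{-m})\qquad(m\ge5).
\end{equation}

Now let $m=4$. Then $\phi_*=\sqrt{40}\,(\sum\theta_i^4-\frac12)$. The space of cusp forms has dimension one, and comparing first coefficients gives $\omega_n=t_n\sqrt{2/\cN}$. By \cite{De}, $\omega_n^2\ll n^{-1+\ve}$. The variables
\[
G_j=(2\cN)^{-1/2}\sum_{\mu\in\Lambda_n}\phi_j(\mu/\lambda)(|z_\mu|^2-1),\qquad1\le j\le34,
\]
lie in the second chaos. Since $\sigma_n\to\sigma$, they converge with all moments to independent standard Gaussians.

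Split $\hX_n[4]=\hX_n^{\rm deg}+\hX_n^{*}$ according to whether the quadruple in (\ref{chaos}) is degenerate. There are three ways to pair four indices, and
\[
{:}z_\mu z_{-\mu}z_{\mu'}z_{-\mu'}{:}=(|z_\mu|^2-1)(|z_{\mu'}|^2-1)\qquad(\mu'\ne\pm\mu).
\]
The terms with $\mu'=\pm\mu$ contribute $O(\cN^{-3/2})$ to $\hX_n^{\rm deg}$ and $1+o(1)$ to $G_j^2$, in $L^2$. So (\ref{p4}) and (\ref{p2}) give, in $L^2$,
\begin{equation}\label{chi}
\hX_n[2]+\hX_n^{\rm deg}=\frac2{\cN}\Bigl(\sum_j\kappa(j)(G_j^2-1)+2\kappa_4t_nG_{34}\Bigr)+o(1/n).
\end{equation}

\subsection{The fourth chaos}
Suppose that $\theta_1+\dots+\theta_4=0$ on the unit sphere. By invariance, $|p_4|^2$ is then a polynomial $W(x,y)\ge0$ in $x=\frac12(1+\theta_1\cdot\theta_2)$ and $y=\frac12(1+\theta_1\cdot\theta_3)$. By Fourier inversion, $v_4/24$ is the density at $0$ of the image of $|p_4|^2\sigma^{\otimes4}$ under addition. The Gram matrix of three independent uniform unit vectors has density proportional to $\det^{(m-4)/2}$. Hence
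\[
v_4=24\,c_m\int_\triangle W(x,y)\,\bigl(xy(1-x-y)\bigr)^{\frac{m-4}2}dx\,dy,\qquad c_m>0 .
\]
By (\ref{p4}) and $\kappa_2\ne0$, the polynomial $W$ does not vanish identically on the edge $x=0$. Therefore $v_4>0$.

If $m=4$, the Gram density is $2/\pi^2$, the sphere has area $2\pi^2$, and the passage to $(x,y)$ has Jacobian $4$. So $c_4=4/\pi^4$. Apply Theorem \ref{th4} to $W$, and to the constant $1$ in order to replace $p_{4,n}$ by $p_4$. This gives
\begin{equation}\label{var4}
\lambda^4\var\hX_n^*=(v_4+o(1))\,\fS_4(n)\qquad(m=4).
\end{equation}

\subsection{Putting all the parts together}
Let $f$ be the kernel on $\Lambda_n^k$ of one of the variables in (\ref{vark}) or (\ref{var4}). For $1\le j<k$, view $f$ as a matrix indexed by $\Lambda_n^j\times\Lambda_n^{k-j}$. We claim that $\lambda^m\|f\|_{\rm op}^2\to0$.

The matrix is block diagonal, with one block for each $v=\mu_1+\dots+\mu_j$. Let $I_j(v)$ be the probability that $j$ independent uniform points of $\Lambda_n$ have sum $v$. Bounding each block by its Hilbert--Schmidt norm, we get
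\[
\|f\|_{\rm op}^2\ll\max_vI_j(v)\,I_{k-j}(-v).
\]
We always have $I_j\le1/\cN$. For $j\ge3$, Proposition \ref{moments} and Theorem \ref{th3} give
\[
I_j\le\int|r|^3\le\Bigl(\int r^2\int r^4\Bigr)^{1/2}\ll\lambda^{1-m+\ve}.
\]
This proves the claim unless $m=k=4$ and $j=2$. In that case the block $v=0$ consists of degenerate quadruples and is absent. For $v\ne0$, the number $\cN I_2(v)$ is the $\sigma_n$-measure of a hyperplane. It tends to zero uniformly because $\sigma_n\to\sigma$, and the claim follows.

The $j$-th contraction of $f$ has norm at most $\|f\|_{\rm op}\|f\|$. So after division by $(V_n\lambda^{-m})^{1/2}$ the variables have bounded variances and their contractions tend to zero. Along any subsequence on which the variances converge, they are asymptotically Gaussian \cite[Theorem 5.2.7]{NP}. By the theorem of Peccati and Tudor \cite[Theorem 6.2.3]{NP}, they and the $G_j$ are jointly asymptotically Gaussian and independent.

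If $m\ge5$, then (\ref{vark}), (\ref{second}) and Proposition \ref{tail} give the variance and the central limit theorem. If $m=4$, we use (\ref{chi}) and (\ref{var4}) in place of (\ref{second}). The pieces are orthogonal, so $\var\hX_n\sim\var\Xi_n$. Along any subsequence on which the coefficients of $\Xi_n/(\var\Xi_n)^{1/2}$ converge, the two normalized variables have the same limit law. This proves Theorem \ref{th2}.

It remains to show that $V_n$ has no limit when $m\ge5$. Let $p$ be a large prime, and let $\fS_{k,p}$ be the Euler factor of $\fS_k$ at $p$. By Lemma \ref{local}, $\fS_{k,p}=1+o(p^{2-m})$ uniformly for $k\ge6$, and the denominators $p^2,p^3,\dots$ contribute $o(p^{2-m})$ to $\fS_{4,p}$. By (\ref{rhoK}) and (\ref{Kb}), on the set $\ell\not\equiv0$ the functions $\fs_p\rho_n(\ell/p)$ and $K(p,\ell)$ differ by $o(p^{(2-m)/4})$ in $\ell^4$-norm. Finally,
\[
|K(p,\ell)|=p^{-m/2}\Bigl|\sum_{a\in(\Z/p)^*}\js ap^me\Bigl(\frac{an+\overline{4a}\,|\ell|^2}p\Bigr)\Bigr|.
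\]
For even $m$, this shows that $\sum_{\ell\not\equiv0}K(p,\ell)^4$ is $\sim p^{3-m}$ if $p\mid n$ and $O(p^{2-m})$ otherwise. For odd $m$, the evaluations of Gauss and Sali\'e sums give $\sim p^{2-m}$ and $\sim3p^{2-m}$ respectively.

Fix $p$. Let $n,n'\to\infty$, with $p\mid n$ and $p\nmid n'$, and with the same limit in $\Z_{p'}$ for every prime $p'\ne p$. The other Euler factors then agree in the limit, so $\liminf|V_n-V_{n'}|\ge v_4p^{2-m}$. This completes the proof of Theorem \ref{th1}.\qed

\appendix
\section{Two character sums}\label{sA}

Let $\cB$ be a set of triples obtained by intersecting a square, with sides parallel to the axes, and a residue class modulo $Q=N^{o(1)}$.

Write $d_3=q_0q$, where $q$ is the product of the primes $p\,\|\,d_3$ with $p\nmid NQ$. Then $q_0$ is a squarefull number times a divisor of $NQ$. Only $O(N^{2-\eta/8+\ve})$ triples have $c$ divisible by such a number exceeding $N^{\eta/4}$, and each triple has $O(N^\ve)$ divisors $d$. In both lemmas we may therefore assume that
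\[
q_0\le N^{\eta/4}.
\]
Note that $-ab\equiv a(a-N)\pmod q$ when $d_3\mid c$. We use Weil's bound for character sums \cite[Ch.~11]{IK}.

\begin{lemma}\label{A1}
For some $\eta'>0$,
\[
\sum_{d_1d_2\le N^{1-\eta},\ d_3>N^\eta}\Bigl|\sum_{\cB}\chi_d\Bigr|\ll N^{2-\eta'}.
\]
\end{lemma}

\begin{proof}
Fix $d_3$. Let $H=\lfloor N^{\eta/4}\rfloor<q$, and let $\mathcal P$ be the set of primes $t\le H$ not dividing $q$. For $t\in\mathcal P$ and $1\le j\le H$, shift $(a,b)$ to $(a+jy,b-jy)$, where $y=tQq_0d_1d_2$. On each line $c=\text{const}$, the support of $\chi_d$ lies in a progression of step $d_1d_2$. So the shift changes $\sum_\cB\chi_d$ by $O(Njy/D)$. As $jy\le N^{1-\eta/4+o(1)}$, the total of these errors is acceptable.

The shift preserves every factor of $\chi_d$ except the symbol modulo $q$. After averaging over $t$ and $j$, the contribution of $d_3$ is at most
\[
\frac1{|\mathcal P|H}\sum_{a,b,d_1,d_2,t}|S(a,y)|,\qquad S(x,y)=\sum_{j\le H}\js{(x+jy)(x+jy-N)}q .
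\]
The sum is over triples with $d_1\mid a$, $d_2\mid b$, $d_3\mid c$, and it has $O(|\mathcal P|N^{2+\ve}/d_3)$ terms. A given class of $(a,y)$ modulo $q$ arises $O(N^{2+\ve}/(d_3q))$ times. Indeed, there are $O(N/d_3)$ choices for $c$, then $O(N/q)$ for $a$, then $O(N^\ve)$ for $d_1,d_2$, and then $t$ is determined.

Both $y$ and $N$ are units modulo $q$, so $(x,y)\mapsto(x/y,(x-N)/y)$ is injective. With $l=5/\eta$ we obtain
\[
\sum_{x\bmod q}\ \sum_{y\in(\Z/q)^*}|S(x,y)|^{2l}\le\sum_{j_1,\dots,j_{2l}\le H}\Bigl(\sum_{z\bmod q}\js{\prod_i(z+j_i)}q\Bigr)^2\ll q^{1+\ve}H^{2l}.
\]
For the last step, only $O(H^l)$ tuples have no isolated entry, and $H^l\ge q$. If $j_1$, say, is isolated, Weil's bound estimates the square by $q^{1+\ve}\prod_{i>1}\gcd(q,j_i-j_1)$.

By H\"older's inequality, $d_3$ contributes $O(N^{2+\ve}d_3^{-1}|\mathcal P|^{-1/2l})$. Since $|\mathcal P|\gg H/\cL$, the lemma follows on summing over $d_3$.
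\end{proof}

\begin{lemma}\label{A2}
Let $|w(f,d)|\le1$ be supported on $f\le N^\eta$, $N^{1/2-3\eta}\le d_i\le N^{1/2+\eta}$ and $d_1d_2\le N/L$, with $fd_1,d_2,d_3$ odd and pairwise coprime. Then
\[
\Sigma:=\sum_{f,d}w(f,d)\sum_{\cB}\chi_{(fd_1,d_2,d_3)}\ll N^2\cL^CL^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_d$ be the set of $P=(a,b)\in\Z^2$ with $d_1\mid a$, $d_2\mid b$, $d_3\mid c$. Then
\[
\Sigma=\sum_d\sum_{P\in\Gamma_d}\js{-bc}{d_1}\js{-ca}{d_2}\varphi_d(P),
\]
where
\[
\varphi_d(P)=\mathbf 1_\cB(P)\js{-ab}{d_3}\sum_{f:\ fd_1\mid a}w(f,d)\js{-bc}f .
\]
The set $\Gamma_d$ and the first two symbols are invariant under translation by $u_d=(d_1d_2,-d_1d_2)$. So we may replace $\varphi_d(P)$ by $L^{-1}\sum_{j=1}^L\varphi_d(P+ju_d)$. This vanishes outside $O(N^2/D)$ points of $\Gamma_d$. By the Cauchy--Schwarz inequality,
\[
|\Sigma|^2\ll\frac{N^2\cL^3}L\sum_{0\le j<L}\ \sum_d\Bigl|\sum_{P\in\Gamma_d}\varphi_d(P)\,\overline{\varphi_d(P+ju_d)}\Bigr|.
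\]
For $j=0$, the sum over $d$ is at most $\sum_{\rm triples}\tau(a)^3\tau(b)\tau(c)\ll N^2\cL^C$. It suffices to show that for $j\ne0$ it is $O(N^{1.92})$.

Expand both sums over $f$, and call the variables $f,f'$. Write $a=d_1x$, $b=d_2y$, and put
\[
q'=\frac q{\gcd(q,jff')}\ge N^{1/2-6\eta},\qquad Q'=\frac{Qff'd_3}{q'}\le N^{5\eta}.
\]
These numbers are coprime. Fix $(x,y)$ modulo $Q'$. The summand is then supported in a rectangle with sides at most $N^{1/2+3\eta}$, and there it is a bounded constant times
\[
\mathbf 1_{d_1x+d_2y\equiv N\ (q')}\ \js{a(a-N)(a+h)(a+h-N)}{q'},\qquad h=jd_1d_2 .
\]
As $2hN$ is a unit modulo $q'$, the quartic is not a square modulo any prime factor of $q'$. Eliminating $y$ and applying Weil's bound, we see that all Fourier sums of this function on $(\Z/q')^2$ are $O(q'^{1/2+\ve})$. By completion, its sum over the rectangle and the fixed class is
\[
\ll q'^{1/2+\ve}\bigl(1+N^{1/2+3\eta}/q'\bigr)^2\ll N^{1/4+19\eta}.
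\]
There are at most $N^{3/2+15\eta}$ choices of $d,f,f'$ and the class. The total is $O(N^{7/4+34\eta})=O(N^{1.92})$.
\end{proof}

\section{The constants $\kappa_2$ and $\kappa_4$}\label{sB}

Identify symmetric tensors with homogeneous polynomials, and put
\[
\Sigma_2(v)=m\int(\theta\cdot v)^2d\nu,\qquad\Sigma_4(v)=m(m+2)\int(\theta\cdot v)^4d\nu .
\]
Up to constants these are the covariances of $\nabla F$ and $\nabla^2F$. For $\nu=(1+h_2+h_4)\sigma$, the Funk--Hecke formula gives
\[
\Sigma_2=|v|^2+\frac{2h_2}{m+2},\qquad\Sigma_4=3|v|^4+\frac{12|v|^2h_2}{m+4}+\frac{24\,h_4}{(m+4)(m+6)}.
\]
For the nodal volume, $\cM$ is proportional to $\int\Sigma_2^{1/2}d\sigma$. So $\kappa_2=-\frac1{2(m+2)^2}$ and $\kappa_4=0$.

For the critical points, $\cM$ is proportional to $(\det\Sigma_2)^{-1/2}\mathcal E(\Sigma_4)$. Here $\mathcal E(\Sigma_4)=\E|\det A|$, where $A$ is a Gaussian symmetric matrix with covariance $\Sigma_4$. At $\Sigma_4=3|v|^4$, invariance and homogeneity give
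\begin{equation}\label{first}
d\log\mathcal E\,[T]=\frac m6\int T\,d\sigma .
\end{equation}

First let $h_4=0$ and $h_2(v)=v\cdot Mv$, so that $\operatorname{tr}M^2=\frac12m(m+2)\|h_2\|^2$. With $c=\frac2{m+4}$ we have $\Sigma_4=3(|v|^2+ch_2)^2-3c^2h_2^2$. The first term comes from a linear change of variables and multiplies $\mathcal E$ by $\det(1+cM)$. To the second we apply (\ref{first}). Including the factor $(\det\Sigma_2)^{-1/2}$, we get
\[
\kappa_2=-\frac{m(m+2)}{(m+4)^2}-\frac{2m}{(m+4)^2}+\frac m{2(m+2)}=-\frac{m^2}{2(m+2)(m+4)}.
\]

Now let $m=4$ and $h_2=0$. The determinant is affine in the direction $\theta\theta^T$. So the heat equation gives
\[
d\mathcal E\,[\theta^{\otimes4}]=\E\bigl[\delta(\det A)\,(\theta\cdot\operatorname{adj}(A)\theta)^2\bigr].
\]
Parametrize a singular $A$ by a unit null vector $v$ and by $B=A|_{v^\perp}$. Then $\operatorname{adj}A=(\det B)vv^T$, and $\delta(\det A)\,dA$ is a constant times $dB\,d\sigma(v)$. Hence, at any $\Sigma_4$,
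\[
d\mathcal E\,[T]=\mathrm{const}\int T(v)\,\pi(v)\,d\sigma(v),\qquad\pi(v)=\frac{\E[(\det B)^2\mid Av=0]}{\sqrt{\det\operatorname{Cov}(Av)}} .
\]
At the isotropic point, $O(3)$-invariance shows that the variation of $\log\pi(v)$ in a harmonic direction $T$ is a fixed multiple of $T(v)$. To find it, take $v=e_1$ and the zonal tensor given, for $i,j,k,l>1$, by
\[
T_{1111}=15t,\quad T_{11ij}=-5t\,\delta_{ij},\quad T_{ijkl}=t(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
Then $\det\operatorname{Cov}(Av)=(3+15t)(1-5t)^3$. Given $Av=0$, the matrix $B$ has covariance $x\,\delta_{ij}\delta_{kl}+y(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, with $y=1+t$ and $x=\frac23+6t+O(t^2)$. Expanding the $3\times3$ determinant gives
\[
\E(\det B)^2=15(x^3+xy^2+2y^3).
\]
So the variation of $\log\pi(v)$ is $5t+\frac{36}5t=\frac{61}{75}T(v)$. Using (\ref{first}) and $T=\frac3{10}h_4$, we conclude that
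\[
\kappa_4=\frac12\cdot\frac23\cdot\frac{61}{75}\cdot\Bigl(\frac3{10}\Bigr)^2=\frac{61}{2500}.
\]

\end{document}
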